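\documentclass[twocolumn,amsmath,amssymb,aps,pra,floatfix,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Weakly Interacting Normal-Phase Quantum Gases Beyond Mean Field: Second-Order Equations of State For All Partial Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For single-component gases with higher-partial-wave interactions, analytical equations of state that cover all temperatures have been limited to the mean-field level.
We derive the second order for an arbitrary set of partial waves, including their interference and all effective-range parameters.
For spin-polarized fermions with interaction range $R$, this extends the complete expansion of the pressure from order $R^3$ to order $R^8$ at every temperature, and that of the ground-state energy from order $R^6$ to order $R^8$.
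The third virial coefficient and the leading many-body correction to the contact and the loss rate follow explicitly.
\end{abstract}

\maketitle

\section{Introduction}
Higher partial waves govern the interactions in spin-polarized Fermi gases of atoms and molecules~\cite{demarco,duda,venu} and in Bose gases near $d$-wave resonances~\cite{yao}. The equation of state (EOS) of such a gas fixes its density profile and, through the contact, its two-body loss rate~\cite{braaten,gao23}. Gao, Blume, and Yan~\cite{gao24} obtained the normal-phase EOS for any partial wave $l$ to first order in the scattering length $a_l$. For repulsive $p$-wave interactions, this leading term has been proven rigorously~\cite{ls1,ls2}.

Less is known beyond first order. For $s$-wave interactions, the second-order pressure is the triple fugacity series of Huang, Yang, and Luttinger~\cite{hyl} and Lee and Yang~\cite{ly} (see Ref.~\cite{cwz} for recent rigorous work). For $p$-wave interactions, the second-order ground-state energy was found by Kaiser~\cite{kaiser} and by Ding and Zhang~\cite{ding}, and it has been tested by quantum Monte Carlo calculations~\cite{bertaina}. Reference~\cite{ding} also gives the effective mass. Ladder diagrams with arbitrary partial waves have been resummed at zero temperature~\cite{alarcon}. Wang and Tan~\cite{wangtan} identified the leading three-body parameter $D_F$ of spin-polarized fermions and computed its thermodynamic effect, but not the two-body terms of the same order. To our knowledge, no analytical second-order EOS that connects the classical and degenerate regimes has been given for any $l>0$.

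We derive such an EOS for all partial waves at once. The main difficulty is a nine-dimensional principal-value integral over three distribution functions. We reduce it to nonsingular double integrals of polylogarithms, which hold for fermions at every fugacity. After matching the three-body coupling to $D_F$, we obtain the pressure of the spin-polarized Fermi gas through eighth order in the range, in terms of standard scattering parameters only. The known $s$-wave series, $p$-wave ground-state energy, and $p$-wave effective mass all emerge as limits.

Section~\ref{SecII} defines the interactions, and Sec.~\ref{SecIII} presents the general EOS. Section~\ref{SecIV} extracts virial coefficients. Section~\ref{SecV} treats the spin-polarized Fermi gas, whose contact and loss rate are the subject of Sec.~\ref{SecVI}. The limits of the theory are stated in Sec.~\ref{SecVII}, and Sec.~\ref{SecVIII} summarizes. The derivations are given in five appendices.

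\section{Interaction Model}
\label{SecII}
We consider identical bosons ($\sigma=1$, even $l$) or fermions ($\sigma=-1$, odd $l$) of mass $M$ with an isotropic interaction of finite range $R$. For a collision $\mathbf{k}_1,\mathbf{k}_2\to\mathbf{k}_3,\mathbf{k}_4$ with relative wave vectors $\mathbf{q}=(\mathbf{k}_1-\mathbf{k}_2)/2$ and $\mathbf{q}'=(\mathbf{k}_3-\mathbf{k}_4)/2$, we define
\begin{equation}
\begin{gathered}
\mathbf{u}=\mathbf{k}_1-\mathbf{k}_3,\qquad \mathbf{v}=\mathbf{k}_2-\mathbf{k}_3,\\
w=\mathbf{u}\cdot\mathbf{v}=q'^2-q^2 .
\end{gathered}
\end{equation}
At low energy, the interaction can be replaced by contact potentials that are polynomials in the wave vectors~\cite{hammer}. The most general two-body potential allowed by Galilean, rotational, parity, and time-reversal invariance is
\begin{equation}
U(\mathbf{q},\mathbf{q}')=\frac{4\pi\hbar^2}{M}K(u^2,v^2,w^2),
\label{U}
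\end{equation}
where the polynomial $K$ acquires a factor $\sigma$ under $u\leftrightarrow v$.

We use dimensional regularization, in which the principal-value part of every vacuum two-body loop vanishes. The on-shell part $K_0=K|_{w=0}$ then equals $-\sum_l(2l+1)P_l(\cos\theta)\tan\delta_l/q$, where $\delta_l$ is the phase shift. We write
\begin{equation}
-\frac{\tan\delta_l(q)}{q^{2l+1}}=\sum_{m\ge0}a_{lm}q^{2m},
\end{equation}
so that $a_{l0}=a_l$ and $a_{l1}=a_l^2r_l/2$, with $r_l$ the effective range. On shell, $q^2=(u^2+v^2)/4$ and $\cos\theta=(v^2-u^2)/(v^2+u^2)$. Hence
\begin{equation}
\begin{split}
K_0={}&\sum_{l,m}\frac{(2l+1)a_{lm}}{4^{l+m}}(u^2+v^2)^m\\
&\times\sum_{j=0}^l(-1)^j\binom{l}{j}^2u^{2j}v^{2l-2j}.
\end{split}
\label{K0}
\end{equation}
Any finite number of terms may be kept. The model of Ref.~\cite{gao24} corresponds to a single term of the separable form
\begin{equation}
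K=\sum_l(2l+1)a_l\,(qq')^lP_l(\hat{\mathbf{q}}\cdot\hat{\mathbf{q}}').
\label{sep}
\end{equation}
This is of the type (\ref{U}), since $4\mathbf{q}\cdot\mathbf{q}'=v^2-u^2$ and $16q^2q'^2=(u^2+v^2)^2-4w^2$.

We also allow for a three-body contact potential, which is (anti)symmetric in its incoming and in its outgoing wave vectors. We denote its diagonal element by $\hbar^2W/M$, where $W$ is a polynomial in $u^2$, $v^2$, and $w$.

\section{Equations of State in Normal Phase}
\label{SecIII}
Let $z=e^x$ be the fugacity and $\lambda_T=\hbar\sqrt{2\pi/Mk_BT}$ the thermal wavelength. We define
\begin{equation}
f_\nu(x)=\sigma\,\mathrm{Li}_\nu(\sigma e^x),\qquad \alpha_{lm}=\frac{a_{lm}}{\lambda_T^{2l+2m+1}},
\end{equation}
and write $(a)_j=\Gamma(a+j)/\Gamma(a)$. In this section, wave vectors are measured in units of $k_T=\sqrt{4\pi}/\lambda_T$, and we set $\mathcal{K}=K/\lambda_T$ and $\mathcal{W}=W/(2\pi\lambda_T^4)$. The phase shifts enter through the coefficients of
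\begin{equation}
\mathcal{K}_0\big|_{u=0}=\sum_L\gamma_Lv^{2L},\qquad
\mathcal{K}_0^2=\sum_{i,j}c_{ij}u^{2i}v^{2j}.
\end{equation}
Both sets follow from Eq.~(\ref{K0}). In particular, $\gamma_L=\pi^L\sum_{l+m=L}(2l+1)\alpha_{lm}$.

We keep the terms of first and second order in $K$ and the term of first order in $W$. The grand potential $\Omega$ is then (see Appendix~\ref{appA})
\begin{equation}
p\equiv-\frac{\Omega\lambda_T^3}{k_BTV}=f_{5/2}+p_1+p_S+p_J+p_W,
\label{EOS}
\end{equation}
with
\begin{align}
p_1&=-2\sum_{L}\gamma_L\left(\tfrac32\right)_L\sum_{j=0}^L\binom{L}{j}f_{j+3/2}f_{L-j+3/2},\label{p1}\\
p_S&=\frac12\sum_{i,j}S_iS_j\left(\tfrac32\right)_{i+j}f_{i+j+1/2},\label{pS}\\
p_J&=8\sigma\sum_{i,j}c_{ij}J_{ij},\label{pJ}\\
p_W&=\left\langle4\sigma\,\frac{\mathcal{K}^2-\mathcal{K}_0^2}{w}-\mathcal{W}\right\rangle.\label{pW}
\end{align}
Here,
\begin{equation}
S_j=4\sum_{L\ge j}\gamma_L\binom{L}{j}\frac{(3/2)_L}{(3/2)_j}f_{L-j+3/2}
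\label{Sj}
\end{equation}
is the coefficient of $k^{2j}$ in the Hartree-Fock self-energy, in units of $k_BT$. The brackets denote
\begin{equation}
\langle g\rangle=\int\frac{d^3k_1d^3k_2d^3k_3}{\pi^{9/2}}\,n_1n_2n_3\,g,
\end{equation}
with $n_i=(e^{k_i^2-x}-\sigma)^{-1}$. Finally, $J_{ij}=\frac12\mathcal{P}\langle u^{2i}v^{2j}/w\rangle$, where $\mathcal{P}$ is the principal value.

The two remaining averages are generated by the same polynomial (see Appendix~\ref{appB}). For positive integers $r$, $s$, and $t$, let
\begin{equation}
\begin{aligned}
X&=\frac1r+\frac1{s+t},&\bar X&=\frac1r+\frac1t,\\
Y&=\frac1s+\frac1{r+t},&\bar Y&=\frac1s+\frac1t,
\end{aligned}
\end{equation}
and
\begin{equation}
\begin{split}
\mathcal{D}={}&1-\epsilon_1\bar X-\epsilon_2\bar Y-\epsilon_3/t\\
&+(\epsilon_1\epsilon_2-\epsilon_3^2/4)(\bar X\bar Y-t^{-2}).
\end{split}
\label{D}
\end{equation}
With $\mathcal{N}=r+s+t$ and $\partial_i=\partial/\partial\epsilon_i$, we find
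\begin{equation}
\langle u^{2i}v^{2j}w^k\rangle=\sum_{r,s,t}\frac{\sigma^{\mathcal{N}-1}z^{\mathcal{N}}}{(rst)^{3/2}}\,
\partial_1^i\partial_2^j\partial_3^k\,\mathcal{D}^{-3/2}\Big|_{\epsilon=0}
\label{moments}
\end{equation}
and
\begin{align}
J_{ij}&=\sum_{r,s,t}\frac{\sigma^{\mathcal{N}-1}z^{\mathcal{N}}\,Q_{ij}}{\sqrt{rst}\,(s+t)(r+t)},\label{Jseries}\\
Q_{ij}&=\partial_1^i\partial_2^j\,\frac{\mathcal{D}^{-1/2}}{(1-\epsilon_1X)(1-\epsilon_2Y)}\bigg|_{\epsilon=0}.\label{Q}
\end{align}

These series converge for $z<1$, and both can be summed. The argument of Eq.~(\ref{pW}) is a polynomial, and each monomial $r^{-a}s^{-b}t^{-c}$ produced by the derivatives in Eq.~(\ref{moments}) gives $f_{a+3/2}f_{b+3/2}f_{c+3/2}$. Similarly, $Q_{ij}$ is a finite sum of monomials $r^{-a}s^{-b}t^{-c}(s+t)^{-m}(r+t)^{-m'}$, each of which contributes
\begin{equation}
\int_0^\infty\!dy\int_0^\infty\!dy'\,\frac{y^m\,y'^{\,m'}}{m!\,m'!}\,[abc]
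\label{rule}
\end{equation}
to $J_{ij}$, where
\begin{equation}
\begin{split}
[abc]={}&f_{a+1/2}(x-y')\,f_{b+1/2}(x-y)\\
&\times f_{c+1/2}(x-y-y').
\end{split}
\label{bracket}
\end{equation}
The integrand is smooth and decays exponentially. The summed expressions hold for all $x<0$ for bosons and for all real $x$ for fermions.

Equations~(\ref{EOS})--(\ref{bracket}) constitute our central result. With only one $a_{l0}$ retained, $p_1$ is the interaction term of Ref.~\cite{gao24}. For $K=a_0$, one has $Q_{00}=1$, and the second-order term is $8\alpha_{00}^2(f_{1/2}f_{3/2}^2+J_{00})$, as in Ref.~\cite{ly}. Equation~(\ref{pW}) shows that the off-shell part of $K$ acts exactly like a three-body contact potential, as expected on general grounds~\cite{fht}.

The density is $n=\lambda_T^{-3}\partial_xp$, where $\partial_xf_\nu=f_{\nu-1}$. To the same order, the Legendre transformation gives the Helmholtz free energy $F$ as
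\begin{equation}
\frac{F\lambda_T^3}{k_BTV}=xf_{3/2}-p+\frac{(\partial_xp_1)^2}{2f_{1/2}},
\label{F}
\end{equation}
where $x$ now takes the ideal-gas value fixed by $f_{3/2}(x)=n\lambda_T^3$.

\section{Virial Expansion Analysis}
\label{SecIV}
Writing $p=\sum_jb_jz^j$, Eq.~(\ref{EOS}) expresses every virial coefficient as a finite sum. For the separable interaction (\ref{sep}) with $W=0$, the first two take a compact form. Let $d_l=(2l+1)(2\pi)^l(3/2)_l\,\alpha_{l0}$. The interaction shift of $b_2$ is $\Delta b_2=-2\sum_ld_l$ and has no second-order term. The second-order part of $b_3$ is (see Appendix~\ref{appC})
\begin{equation}
\begin{split}
b_3^{(2)}={}&8\sum_{l,l'}d_ld_{l'}\;{}_2F_1\!\left(-l,-l';\tfrac32;\tfrac14\right)\\
&+2\sigma\sum_l\frac{(9/4)^l\,d_l^2}{2l+1}\sum_{m=0}^l\binom{l}{m}\frac{3^{-m}}{2m+1}.
\end{split}
\label{b3}
\end{equation}
The hypergeometric series terminates. Different partial waves add independently in $b_2$, but they interfere in $b_3$.

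For a single channel, $b_3^{(2)}/(\Delta b_2)^2$ equals $5/2$, $23/12$, $403/100$, and $8763/1960$ for $l=0$, $1$, $2$, and $3$, respectively. The first value is the known $s$-wave result~\cite{ly,pais}. In a harmonic trap, the local-density approximation replaces $b_j$ by $b_j/j^{3/2}$~\cite{liu}.

\section{Single-Component Fermi Gas}
\label{SecV}
\subsection{Expansion through eighth order}
We now order the terms by powers of $R$, using the standard power counting for interactions away from resonance~\cite{hammer}. A $j$-body coupling that multiplies a polynomial of degree $d$ scales as $R^{3j-5+d}$, and the order of a diagram is the sum of the orders of its vertices.

For fermions, the two-body vertices have orders $3,5,7,\ldots$. Their off-shell parts start at order 7 and vanish in the forward direction, so they first contribute at order 10. The lowest three-body vertex has $W=h|\mathbf{u}\times\mathbf{v}|^2$ and is of order 8. All other vertices are of order 10 or higher. Through $R^8$, the only diagrams with more than one vertex are therefore those proportional to $a_{10}^2$ and $a_{10}a_{11}$, and Eq.~(\ref{EOS}) is complete.

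The coupling $h$ is not an observable. Matching it to the scattering hypervolume $D_F$ of Ref.~\cite{wangtan} gives (see Appendix~\ref{appD})
\begin{equation}
h=\frac{D_F}{18}+12\pi^2a_{10}a_{11}.
\label{h}
\end{equation}
Since $\langle|\mathbf{u}\times\mathbf{v}|^2\rangle=\frac92f_{3/2}f_{5/2}^2$, we have $p_W=-36\pi h\lambda_T^{-8}f_{3/2}f_{5/2}^2$. In $p_S$ and $p_J$, it suffices to use $\mathcal{K}_0=3\pi(v^2-u^2)[\alpha_{10}+\pi\alpha_{11}(u^2+v^2)]$. Collecting all terms, we obtain our second result,
\begin{widetext}
\begin{equation}
\begin{split}
p={}&f_{5/2}-18\pi\alpha_{10}f_{3/2}f_{5/2}-45\pi^2\alpha_{11}\left(f_{3/2}f_{7/2}+f_{5/2}^2\right)
+\pi^2\alpha_{10}^2\left(162f_{1/2}f_{5/2}^2+594f_{3/2}^2f_{5/2}-144\Phi_1\right)\\
&-\frac{105\pi^3}{2}\left(3\alpha_{12}+7\alpha_{30}\right)\left(f_{3/2}f_{9/2}+3f_{5/2}f_{7/2}\right)
-\frac{2\pi D_F}{\lambda_T^8}f_{3/2}f_{5/2}^2\\
&+\pi^3\alpha_{10}\alpha_{11}\left(810f_{1/2}f_{5/2}f_{7/2}+4698f_{3/2}f_{5/2}^2+2700f_{3/2}^2f_{7/2}-288\Phi_2\right)+\mathcal{O}(R^9),
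\end{split}
\label{fermi}
\end{equation}
where $\Phi_1=J_{20}-J_{11}$ and $\Phi_2=J_{30}-J_{21}$. The required polynomials are
\begin{equation}
\begin{aligned}
Q_{20}&=2X^2+X\bar X+\tfrac34\bar X^2,&
Q_{11}&=\left(X+\tfrac12\bar X\right)\left(Y+\tfrac12\bar Y\right)+\tfrac12t^{-2},\\
Q_{30}&=6X^3+3X^2\bar X+\tfrac94X\bar X^2+\tfrac{15}8\bar X^3,\quad&
Q_{21}&=Q_{20}\left(Y+\tfrac12\bar Y\right)+\left(X+\tfrac32\bar X\right)t^{-2}.
\end{aligned}
\label{Qlist}
\end{equation}
For example, Eq.~(\ref{rule}) and the symmetry of the sum under $r\leftrightarrow s$ give
\begin{equation}
\Phi_1=\int_0^\infty\!dy\int_0^\infty\!dy'\left\{\tfrac{15}4[200]-\tfrac94[110]+[101]+(5y-3y')[100]+y(y-y')[000]\right\}.
\label{Phi1}
\end{equation}
\end{widetext}
The terms proportional to $\alpha_{10}$ alone and to $\alpha_{30}$ are those of Ref.~\cite{gao24}, and the $D_F$ term is that of Ref.~\cite{wangtan}. The $\alpha_{10}^2$ and $\alpha_{10}\alpha_{11}$ terms require the second-order theory.

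For $z\to0$, we have $\Phi_1\to15z^3/16$ and $\Phi_2\to63z^3/8$. The beyond-mean-field part of $b_3$ is thus $621\pi^2\alpha_{10}^2+5940\pi^3\alpha_{10}\alpha_{11}-2\pi D_F/\lambda_T^8$.

\subsection{Low-temperature limit}
At $T=0$, the last term of Eq.~(\ref{F}) cancels $p_S$~\cite{kohn}. With $k_F=(6\pi^2n)^{1/3}$ and $E_F=k_BT_F=\hbar^2k_F^2/2M$, the ground-state energy of $N$ fermions is (see Appendix~\ref{appE})
\begin{equation}
\begin{split}
\frac{E}{NE_F}={}&\frac35+\frac{6}{5\pi}a_{10}k_F^3+\frac{18}{35\pi}a_{11}k_F^5\\
&+\frac{2066-312\ln2}{1155\pi^2}a_{10}^2k_F^6\\
&+\frac{4}{45\pi}(3a_{12}+7a_{30})k_F^7+\frac{D_Fk_F^8}{450\pi^4}\\
&+\frac{8(9313-1020\ln2)}{25025\pi^2}a_{10}a_{11}k_F^8+\mathcal{O}(k_F^9).
\end{split}
\label{E0}
\end{equation}
The first two lines reproduce Ref.~\cite{ding}. The last two lines complete the next two orders.

For $K=3a_1\mathbf{q}\cdot\mathbf{q}'$, the heat capacity to second order is
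\begin{equation}
\frac{C_V}{Nk_B}=\frac{\pi^2}{2}\frac{M^*}{M}\tilde T+\frac{108\pi^2}{5}a_1^2k_F^6\,\tilde T^3\ln\tilde T+\mathcal{O}(\tilde T^3),
\label{CV}
\end{equation}
where $\tilde T=T/T_F$ and
\begin{equation}
\frac{M}{M^*}=1+\frac{2}{\pi}a_1k_F^3+\frac{8(313-426\ln2)}{315\pi^2}a_1^2k_F^6 .
\label{mass}
\end{equation}
Equation~(\ref{mass}) agrees with the effective mass of the zero-temperature Fermi-liquid theory~\cite{ding}, which is an independent check on the temperature dependence of $\Phi_1$. The logarithm in Eq.~(\ref{CV}) is of the type known from Fermi-liquid theory~\cite{pethick}. It cannot arise from finitely many products of the $f_\nu$, whose large-$x$ expansions contain only powers, and it is absent from the mean-field EOS.

\section{Contact and Two-body Loss}
\label{SecVI}
In the normalization of Ref.~\cite{gao24}, the contact is
\begin{equation}
\frac{C_l}{V}=-\frac{4\pi a_l^2}{(2l+1)\lambda_T^{2l+6}}\frac{\partial p}{\partial\alpha_{l0}},
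\end{equation}
where we hold $x$ and the other scattering parameters fixed. Equation~(\ref{EOS}) thus gives the first correction to the contact in every channel. For the Fermi gas at fixed density, Eqs.~(\ref{F}) and (\ref{fermi}) yield
\begin{equation}
\frac{C_1}{V}=\frac{24\pi^2a_1^2}{\lambda_T^5}\,nf_{5/2}\left(1+\pi na_1\chi\right)
\end{equation}
up to relative corrections of order $R^5$. The function
\begin{equation}
\chi=\frac{16\,\Phi_1}{f_{3/2}^2f_{5/2}}+\frac{18f_{3/2}^2}{f_{1/2}f_{5/2}}-30
\end{equation}
depends only on $T/T_F$. Its limits are
\begin{equation}
\chi\xrightarrow{T\to\infty}3,\qquad
\chi\xrightarrow{T\to0}\frac{4132-624\ln2}{231}\approx16.0 .
\end{equation}

Weak two-body losses give the $a_{lm}$ small imaginary parts. To linear order in them, $dN/dt=(4/\hbar)\sum_{l,m}(\partial F/\partial a_{lm})\,\mathrm{Im}(a_{lm})$~\cite{braaten,gao23}. Through order $R^6$, the coefficient $\beta$ in $dn/dt=-\beta n^2$ is therefore
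\begin{equation}
\begin{split}
\beta={}&-\frac{144\pi^2\hbar}{M\lambda_T^2}\frac{f_{5/2}}{f_{3/2}}\left[1+\pi n\,\mathrm{Re}(a_1)\chi\right]\mathrm{Im}(a_1)\\
&-\frac{360\pi^3\hbar}{M\lambda_T^4}\frac{f_{3/2}f_{7/2}+f_{5/2}^2}{f_{3/2}^2}\,\mathrm{Im}(a_{11}).
\end{split}
\label{loss}
\end{equation}
This is our third result. At leading order, the $p$-wave loss rate coincides with a thermal average of the inelastic cross section~\cite{gao24}. The term containing $\chi$ cannot be obtained from such an average over the ideal gas, since the vacuum cross section has no term proportional to $\mathrm{Re}(a_1)\mathrm{Im}(a_1)$. At fixed density, this relative correction persists for $T\gg T_F$ and is about five times larger at $T=0$.

\section{Validity Regime of the Theory}
\label{SecVII}
The expansion parameter for fermions is $R\max(k_F,k_T)$. As an example, hard spheres of diameter $R$ have $a_{10}=R^3/3$, $a_{11}=-R^5/5$, $a_{12}=R^7/7$, and $a_{30}=R^7/1575$. The coefficients of $(k_FR)^j$ in Eq.~(\ref{E0}) are then $0.127$, $-0.033$, $0.018$, and $0.012$ for $j=3$, $5$, $6$, and $7$. For $j=8$, the coefficient is $D_F/(450\pi^4R^8)-0.019$.

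Several restrictions apply. (i) The results are perturbative expansions of the normal phase. The order of the remainder in Eq.~(\ref{fermi}) follows from power counting, and we do not prove a bound of the kind given for the leading term in Refs.~\cite{ls1,ls2}. Bound states are assumed to be absent or unpopulated. (ii) Equation~(\ref{EOS}) is complete to second order in $K$ for every $l$, but a term $a_l^2$ with large $l$ can be smaller than omitted terms involving lower channels. For bosons with $a_0\sim R$, the omitted $a_0^3$ term is already of the same order as $a_{01}$. (iii) For bosons, $f_{1/2}$ diverges as $z\to1$, and the expansion does not describe the critical region. (iv) Dipolar and van der Waals tails add terms to $\tan\delta_l/q$ that are not polynomials in $q^2$. These are not included here or in Ref.~\cite{gao24}, and they can exceed the higher-order terms of Eq.~(\ref{fermi}).

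\section{Conclusion}
\label{SecVIII}
We have extended the normal-phase EOS of single-component gases to second order in the two-body interaction for arbitrary partial waves. Apart from polylogarithms, the result involves a single family of functions, $J_{ij}$, which are given by double integrals. For spin-polarized fermions, the pressure is now determined through order $R^8$ at all temperatures by four two-body parameters and the hypervolume $D_F$.

These expressions can serve as benchmarks for finite-temperature simulations, and they quantify the error of mean-field thermometry and loss-rate analyses for short-range interactions. The next order for fermions, $R^9$, requires the third-order ladder and ring diagrams but no new three-body parameter.

\appendix

\section{Second-Order Grand Potential}
\label{appA}
We start in physical units, with $\int_i=\int d^3k_i/(2\pi)^3$ and $\bar n_i=1+\sigma n_i$. The (anti)symmetrized two-body matrix element is $2U/V$, and the Hartree-Fock self-energy is $\hbar\Sigma_1=2\int_2U(\mathbf{q},\mathbf{q})n_2$. The standard linked-cluster expansion~\cite{kohn,fetter} gives
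\begin{equation}
\begin{split}
\frac{\Omega-\Omega^{(0)}}{V}={}&\frac12\int_1n_1\hbar\Sigma_1-\frac{1}{2k_BT}\int_1n_1\bar n_1(\hbar\Sigma_1)^2\\
&+\omega_c+\frac{\hbar^2}{M}\int_{123}Wn_1n_2n_3,
\end{split}
\label{linked}
\end{equation}
where $\Omega^{(0)}$ is the ideal-gas value and
\begin{equation}
\omega_c=-\frac12\int_{123}U^2\,\frac{n_1n_2\bar n_3\bar n_4-n_3n_4\bar n_1\bar n_2}{\hbar^2w/M}.
\end{equation}
The numerator vanishes at $w=0$. We may therefore exclude the region $|w|<\varepsilon$ and let $\varepsilon\to0$ at the end. The terms with four factors $n_i$ cancel. Relabeling $(1,2)\leftrightarrow(3,4)$ and $3\leftrightarrow4$ in the others gives
\begin{equation}
\omega_c=-\frac{M}{\hbar^2}\mathcal{P}\!\int_{123}\frac{U^2}{w}\,n_1n_2\,(1+2\sigma n_3).
\label{omegac}
\end{equation}
This ordering by the number of occupation factors, and the separation of off-shell terms below, parallel the zero-temperature treatment of Ref.~\cite{kaiser}.

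In the term without $n_3$, the $\mathbf{k}_3$ integral is the vacuum loop. After the angular integration, its numerator is a polynomial in $q'^2$. Because $\mathcal{P}\int_0^\infty dq'/(q'^2-q^2)=0$, only power divergences remain, and they vanish in dimensional regularization. With a cutoff, this term is the second Born correction to $\tan\delta_l$ and is absorbed in the $a_{lm}$. The term with $n_3$ is finite.

We now pass to scaled wave vectors. Then $\int_i\to\lambda_T^{-3}\int d^3k_i/\pi^{3/2}$, $U/k_BT\to2\lambda_T^3\mathcal{K}$, and $\hbar^2w/(Mk_BT)\to2w$. Equation~(\ref{omegac}) contributes $4\sigma\mathcal{P}\langle\mathcal{K}^2/w\rangle$ to $p$, and the last term of Eq.~(\ref{linked}) contributes $-\langle\mathcal{W}\rangle$. Splitting $\mathcal{K}^2$ into $\mathcal{K}_0^2$ and a remainder divisible by $w^2$ gives Eqs.~(\ref{pJ}) and (\ref{pW}).

The scaled self-energy is
\begin{equation}
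\frac{\hbar\Sigma_1}{k_BT}=4\sum_L\gamma_L\int\frac{d^3k_2}{\pi^{3/2}}\,n_2\,|\mathbf{k}_1-\mathbf{k}_2|^{2L}.
\end{equation}
The angular average of $|\mathbf{k}_1-\mathbf{k}_2|^{2L}$ equals
\begin{equation}
\begin{split}
&\frac{(k_1+k_2)^{2L+2}-(k_1-k_2)^{2L+2}}{4(L+1)k_1k_2}\\
&\qquad=\sum_{j=0}^L\binom{L}{j}\frac{(3/2)_L\,k_1^{2j}k_2^{2L-2j}}{(3/2)_j(3/2)_{L-j}} .
\end{split}
\end{equation}
Moreover, $\pi^{-3/2}\int d^3k_1\,n_1k_1^{2j}=(3/2)_jf_{j+3/2}$ and $n_1\bar n_1=\partial_xn_1$. These relations give Eq.~(\ref{Sj}), and they turn the first line of Eq.~(\ref{linked}) into Eqs.~(\ref{p1}) and (\ref{pS}).

\section{Three-Particle Integrals}
\label{appB}
For $z<1$, we expand $n_1=\sum_r\sigma^{r-1}z^re^{-rk_1^2}$, and likewise $n_2$ and $n_3$ with indices $s$ and $t$. Integrating over $\mathbf{k}_3$ at fixed $\mathbf{u}$ and $\mathbf{v}$ gives
\begin{equation}
\begin{split}
&\int d^3k_3\,e^{-rk_1^2-sk_2^2-tk_3^2}\\
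&\qquad=(\pi/\mathcal{N})^{3/2}e^{-Au^2-Bv^2+2Cw},
\end{split}
\label{gauss}
\end{equation}
where $A=r(s+t)/\mathcal{N}=1/X$, $B=s(r+t)/\mathcal{N}=1/Y$, and $C=rs/\mathcal{N}$. It follows that $AB-C^2=rst/\mathcal{N}$ and
\begin{equation}
(A-\epsilon_1)(B-\epsilon_2)-\left(C+\frac{\epsilon_3}2\right)^2=\frac{rst}{\mathcal{N}}\,\mathcal{D}.
\label{det}
\end{equation}
The integral of the exponential in Eq.~(\ref{gauss}) over $\mathbf{u}$ and $\mathbf{v}$ is $\pi^3(AB-C^2)^{-3/2}$. Inserting $e^{\epsilon_1u^2+\epsilon_2v^2+\epsilon_3w}$ and using Eq.~(\ref{det}) proves Eq.~(\ref{moments}).

Next, consider
\begin{equation}
I(C)=\mathcal{P}\!\int d^3u\,d^3v\,\frac{e^{-Au^2-Bv^2+2Cw}}{w}.
\end{equation}
Symmetrizing under $\mathbf{v}\to-\mathbf{v}$ replaces $e^{2Cw}/w$ by the regular function $\sinh(2Cw)/w$. Thus $I(0)=0$ and $I'(C)=2\pi^3(AB-C^2)^{-3/2}$, so that
\begin{equation}
I=\frac{2\pi^3C}{AB\sqrt{AB-C^2}}=\frac{2\pi^3\mathcal{N}^{3/2}}{\sqrt{rst}\,(s+t)(r+t)}.
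\end{equation}
The shifts $A\to A-\epsilon_1$ and $B\to B-\epsilon_2$ multiply $I$ by the generating function in Eq.~(\ref{Q}), with $\epsilon_3=0$. This proves Eq.~(\ref{Jseries}). Termwise integration is allowed because the symmetrized integrands are positive apart from $\sigma^{\mathcal{N}-1}$, and $Q_{ij}$ is bounded.

To sum the series, we use
\begin{equation}
\frac{1}{(s+t)^{m+1}}=\int_0^\infty dy\,\frac{y^m}{m!}\,e^{-(s+t)y}
\end{equation}
and the same identity for $r+t$ with variable $y'$. The sums over $r$, $s$, and $t$ then factorize into the three polylogarithms of Eq.~(\ref{bracket}), which proves Eq.~(\ref{rule}) for $x<0$.

It remains to treat fermions with $x\ge0$. Let $G(\mathbf{u},\mathbf{v})=\int d^3k_3\,n_1n_2n_3$. This function is analytic in $x$ for $|\mathrm{Im}\,x|<\pi$. It is also smooth in $\mathbf{u}$ and $\mathbf{v}$, with Gaussian decay that is locally uniform in $x$. By rotational invariance, $G(\mathbf{u},\mathbf{v})-G(\mathbf{u},-\mathbf{v})$ vanishes when $\mathbf{u}\perp\mathbf{v}$. The symmetrized integral that defines $J_{ij}$ is therefore absolutely convergent and analytic in the strip. Equation~(\ref{rule}) is analytic there as well, so the two agree for all real $x$. The same argument applies to the summed form of Eq.~(\ref{moments}).

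\section{Third Virial Coefficient}
\label{appC}
Only $r=s=t=1$ contributes to $b_3^{(2)}$. The $z^3$ term of $p_S$ is that of $8\sum_{l,l'}\gamma_l\gamma_{l'}\langle u^{2l}v^{2l'}\rangle$. For $\epsilon_3=0$, we have $\mathcal{D}=(1-2\epsilon_1)(1-2\epsilon_2)-\epsilon_1\epsilon_2$. Expanding $\mathcal{D}^{-3/2}$ in powers of the last term gives
\begin{equation}
\frac{\langle u^{2l}v^{2l'}\rangle}{z^3}\to2^{l+l'}\left(\tfrac32\right)_l\left(\tfrac32\right)_{l'}{}_2F_1\!\left(-l,-l';\tfrac32;\tfrac14\right),
\end{equation}
which yields the first line of Eq.~(\ref{b3}).

We evaluate $p_J+p_W=4\sigma\mathcal{P}\langle\mathcal{K}^2/w\rangle$ in the variables $\mathbf{q}$ and $\mathbf{q}'$, with $d^3u\,d^3v=8\,d^3q\,d^3q'$. The Gaussian in Eq.~(\ref{gauss}) becomes $e^{-2q^2-2q'^2/3}$. It has no angular dependence, so different $l$ decouple. Channel $l$ contributes $512\sigma(2l+1)(4\pi)^{2l}\alpha_{l0}^2Z_l(2/3)/(3^{3/2}\pi)$, where
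\begin{equation}
Z_l(c)=\mathcal{P}\!\iint_0^\infty\!dq\,dq'\,\frac{(qq')^{2l+2}}{w}e^{-\frac43(q^2+q'^2)+cw}.
\end{equation}
As above, $Z_l(0)=0$ and $Z_l'(c)=\frac14\Gamma(l+\frac32)^2(\frac{16}9-c^2)^{-l-3/2}$. The substitution $3c/4=\tau/\sqrt{1+\tau^2}$ gives
\begin{equation}
Z_l\!\left(\tfrac23\right)=\tfrac14\Gamma\!\left(l+\tfrac32\right)^2\left(\tfrac34\right)^{2l+2}\int_0^{1/\sqrt3}\!d\tau\,(1+\tau^2)^l,
\end{equation}
which yields the second line of Eq.~(\ref{b3}).

\section{Three-Body Coupling and Scattering Hypervolume}
\label{appD}
We set $\hbar=M=1$ and work at zero total momentum. Let $\mathbf{s}=\mathbf{r}_1-\mathbf{r}_2$, $\bm\rho=\mathbf{r}_3-(\mathbf{r}_1+\mathbf{r}_2)/2$, and $\mathcal{R}^2=\rho^2+3s^2/4$. Let $\Psi_0=\mathbf{e}\cdot(\mathbf{s}\times\bm\rho)$, where $\mathbf{e}$ is a constant vector. According to Eq.~(27) of Ref.~\cite{wangtan}, the zero-energy wave function at large pair distances $s_i$ is
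\begin{equation}
\Psi\simeq\Psi_0\left[1-\sum_i\frac{3a_{10}}{s_i^3}+a_{10}^2\,g-\frac{9\sqrt3D_F}{4\pi^3\mathcal{R}^8}\right],
\label{111}
\end{equation}
where $g$ is a universal function that scales as $\mathcal{R}^{-6}$. This expansion defines $D_F$. We compute its last term from the contact potentials.

Define $\mathbf{L}=\mathbf{k}_1\times\mathbf{k}_2+\mathbf{k}_2\times\mathbf{k}_3+\mathbf{k}_3\times\mathbf{k}_1=\mathbf{u}\times\mathbf{v}$ for the outgoing wave vectors, and $\mathbf{L}_0$ likewise for the incoming ones $\bm\kappa_i$. The three-body vertex is $h\,\mathbf{L}\cdot\mathbf{L}_0$. In position space, $\mathbf{L}=3\nabla_s\times\nabla_\rho$, so the vertex turns $\Psi_0$ into the source $18h\,\mathbf{e}\cdot(\nabla_s\times\nabla_\rho)\delta(\mathbf{s})\delta(\bm\rho)$. The Green's function of $-\nabla_s^2-\frac34\nabla_\rho^2$ is $\sqrt3/(8\pi^3\mathcal{R}^4)$, and $\nabla_s\times\nabla_\rho\,\mathcal{R}^{-4}=18\,\mathbf{s}\times\bm\rho/\mathcal{R}^8$. The scattered wave is thus $-81\sqrt3\,h\Psi_0/(2\pi^3\mathcal{R}^8)$, which contributes $18h$ to $D_F$.

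The only other contribution of order $R^8$ comes from two successive collisions with $K=3\mathbf{q}\cdot\mathbf{q}'[a_{10}+a_{11}(q^2+q'^2)/2]$. Repeated collisions of the same pair vanish at zero energy in dimensional regularization. Let the pair (12) collide first and the pair (23) second. The relative wave vectors change as $\mathbf{q}_0\to\mathbf{Q}_1$ and $\mathbf{Q}_2\to\mathbf{q}$, where
\begin{equation}
\begin{aligned}
\mathbf{q}_0&=(\bm\kappa_1-\bm\kappa_2)/2,&\mathbf{Q}_1&=\mathbf{k}_1+\bm\kappa_3/2,\\
\mathbf{Q}_2&=-\mathbf{k}_1/2-\bm\kappa_3,&\mathbf{q}&=(\mathbf{k}_2-\mathbf{k}_3)/2 .
\end{aligned}
\end{equation}
The intermediate propagator is $1/(q_0^2-Q_1^2)$. To linear order in $\mathbf{q}_0$, the $a_{10}a_{11}$ part of the amplitude is
\begin{equation}
-72\pi^2a_{10}a_{11}(\mathbf{q}_0\cdot\mathbf{Q}_1)(\mathbf{Q}_2\cdot\mathbf{q})\left[1+\frac{Q_2^2+q^2}{Q_1^2}\right].
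\end{equation}
The state $\Psi_0$ selects the antisymmetric part of the coefficient of $q_0^i\kappa_3^j$. The $\bm\kappa_3$ dependence of $\mathbf{q}_0\cdot\mathbf{Q}_1$ and of the square bracket produces only symmetric tensors. The remaining factor $-(\mathbf{q}_0\cdot\mathbf{k}_1)(\bm\kappa_3\cdot\mathbf{q})$ has the antisymmetric part
\begin{equation}
-\tfrac12(\mathbf{q}_0\times\bm\kappa_3)\cdot(\mathbf{k}_1\times\mathbf{q})=\tfrac1{18}\mathbf{L}\cdot\mathbf{L}_0 .
\end{equation}
At $\bm\kappa_3=0$, the square bracket equals $\frac12+(q^2+\frac34k_1^2)/k_1^2$. The numerator of the second term cancels the outgoing propagator and leaves a polynomial in $\mathbf{q}$. That term is therefore supported at $\mathbf{r}_2=\mathbf{r}_3$ and does not affect Eq.~(\ref{111}).

The first term gives $-2\pi^2a_{10}a_{11}\mathbf{L}\cdot\mathbf{L}_0$, which has the form of the three-body vertex. All six ordered choices of two different pairs contribute equally. Hence $D_F=18(h-12\pi^2a_{10}a_{11})$, which is Eq.~(\ref{h}).

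\section{Low-Temperature Limit in Fermionic Systems}
\label{appE}
\subsection{Ground state}
For $x\to\infty$, we rescale $y$ and $y'$ by $x$ in Eq.~(\ref{rule}). At leading order, $f_\nu(\xi)\to\xi^\nu/\Gamma(\nu+1)$ for $\xi>0$, and $f_\nu$ is negligible for $\xi<0$. Let $\eta=1-y'$ and $\zeta=\eta-y$. Then
\begin{equation}
\begin{gathered}
\Phi_j\to8\pi^{-3/2}\phi_j\,x^{j+9/2},\qquad\phi_j=\int d\omega\,\Pi_j,\\
\int d\omega\equiv\int_0^1dy\int_y^1d\eta\,\sqrt{(1-y)\eta\zeta}.
\end{gathered}
\end{equation}
The polynomials $\Pi_j$ follow from Eq.~(\ref{Qlist}) by replacing $r^{-a}$, $s^{-a}$, and $t^{-a}$ with $\eta^a$, $(1-y)^a$, and $\zeta^a$, each divided by $(3/2)_a$. The powers of $s+t$ and $r+t$ are treated as in Eq.~(\ref{rule}). This gives
\begin{equation}
\begin{split}
\Pi_1={}&\tfrac{28}3\eta^2-\tfrac{68}9\eta\zeta+\tfrac43\zeta^2-4\eta+\tfrac43\zeta,\\
\Pi_2={}&\tfrac{80}3\eta^3-\tfrac{272}9\eta^2\zeta+\tfrac{32}3\eta\zeta^2-\tfrac{16}{15}\zeta^3\\
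&-\tfrac{32}3\eta^2+\tfrac{64}9\eta\zeta-\tfrac{16}{15}\zeta^2 .
\end{split}
\end{equation}

Define $\nu_{jk}=\int d\omega\,\eta^jy^k$ and $\mu_k=\nu_{0k}$. Integrating $y^k\sqrt{1-y}\,\partial_\eta[\eta^{j+1/2}\zeta^{3/2}]$ gives, for $j\ge1$,
\begin{equation}
(j+2)\nu_{jk}=\left(j+\tfrac12\right)\nu_{j-1,k+1}+\frac{2\,k!}{(k+3)!}.
\end{equation}
The symmetry $y\leftrightarrow y'$ gives $\nu_{j0}=\sum_k(-1)^k\binom jk\mu_k$. These two relations reduce every moment to $\mu_0$. Performing the $\eta$ integral and setting $c=\sqrt{1-y}$, we have
\begin{equation}
\mu_0=\int_0^1dc\left[\frac{c^3+c^5}{2}-\frac{c^2(1-c^2)^2}{4}\ln\frac{1+c}{1-c}\right].
\end{equation}
The results are
\begin{equation}
\begin{aligned}
\mu_0&=\frac{22}{105}-\frac{4\ln2}{105},&\mu_1&=\frac{62}{945}-\frac{8\ln2}{315},\\
\mu_2&=\frac{677}{20790}-\frac{64\ln2}{3465},&\mu_3&=\frac{2692}{135135}-\frac{128\ln2}{9009},
\end{aligned}
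\end{equation}
and therefore
\begin{align}
\phi_1&=\tfrac{11}{72}-\tfrac83\mu_1+\tfrac{19}4\mu_2=\frac{4132-624\ln2}{31185},\\
\phi_2&=\tfrac{151}{450}-5\mu_2+\tfrac{99}{10}\mu_3=\frac{16(15623-2040\ln2)}{675675}.
\end{align}
The $\Phi_1$ and $\Phi_2$ terms of Eq.~(\ref{fermi}) contribute $27\phi_1a_{10}^2k_F^6/(2\pi^2)$ and $27\phi_2a_{10}a_{11}k_F^8/(4\pi^2)$ to $E/(NE_F)$. The three-body term contributes $hk_F^8/(25\pi^4)$. Adding the large-$x$ limit of $p_1$ and using Eq.~(\ref{h}) gives Eq.~(\ref{E0}).

\subsection{Thermal corrections}
We now show that
\begin{equation}
\begin{split}
\frac{\pi^{3/2}}8\Phi_1={}&\phi_1x^{11/2}+\frac{\pi^2}6\phi_1'x^{7/2}\\
&+\frac{2\pi^4}{15}x^{3/2}\ln x+\mathcal{O}(x^{3/2}).
\end{split}
\label{lowT}
\end{equation}
The first Sommerfeld correction applies $(\pi^2/6)\partial^2$ to each of the three polylogarithms in turn. In Eq.~(\ref{Jseries}), the sum of the three second derivatives corresponds to the factor
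\begin{equation}
r^2+s^2+t^2=3\mathcal{N}^2-4\mathcal{N}(\bar r+\bar s)+2(\bar r^2+\bar r\bar s+\bar s^2),
\end{equation}
where $\bar r=s+t$ and $\bar s=r+t$. Here $\mathcal{N}$ acts as $\partial_x$. A factor $\bar r$ lowers $m$ in Eq.~(\ref{rule}), or replaces the $y$ integral by the value at $y=0$ if $m=0$. A further factor $\bar r$ is rewritten as $\mathcal{N}-r$, and $\bar s$ is treated analogously. In the normalization of $\phi_1$, the factors $\bar r+\bar s$ and $\bar r^2+\bar r\bar s+\bar s^2$ give $\frac{22}{27}+\frac43(\mu_0-\mu_1)$ and $\frac{41}9+\mu_0$, respectively. Thus
\begin{equation}
\begin{split}
\phi_1'&=\tfrac{297}4\phi_1-\tfrac{44}3-24(\mu_0-\mu_1)+\tfrac{82}9+2\mu_0\\
&=(131-132\ln2)/105 .
\end{split}
\end{equation}

The logarithm comes from the two corners of Eq.~(\ref{Phi1}) at which two of the arguments are small compared with $x$. These are $(y,y')\approx(x,0)$, where we set $\xi=x-y$, and $(y,y')\approx(0,x)$, where we set $\xi=x-y'$. We Taylor expand the remaining smooth factors and use $\int_0^\infty dy\,y^mf_\nu(\xi-y)/m!=f_{\nu+m+1}(\xi)$. What is left are integrals of $\xi^kf_\nu(\xi)f_{\nu'}(\xi)$ with integer degree $k+\nu+\nu'\ge2$.

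The Sommerfeld series proceeds in powers of $\xi^{-2}$, so a $1/\xi$ term first appears at degree three. The products of this degree are $\xi f_{1/2}f_{3/2}$, $f_{1/2}f_{5/2}$, and $f_{3/2}^2$. Their $1/\xi$ coefficients are $4\pi^3(-\frac1{120},-\frac1{60},\frac1{60})$. In units of $2x^{3/2}/\sqrt\pi$, their prefactors are $(-\frac{16}3,-\frac{31}3,-\frac32)$ at the first corner and $(0,-1,-\frac92)$ at the second. Integrating over $1\ll\xi\ll x$ gives the logarithm in Eq.~(\ref{lowT}).

Finally, we insert Eq.~(\ref{lowT}) into Eq.~(\ref{F}) with $x=\tilde T^{-1}(1-\pi^2\tilde T^2/12+\cdots)$. To second order, the terms without $\Phi_1$ describe an ideal gas with $M/M^*=1+2a_1k_F^3/\pi$. Comparing the $\tilde T^2$ term of $F/(NE_F)$ with $-\pi^2M^*\tilde T^2/(4M)$ shows that $\Phi_1$ adds $(9\phi_1'-\frac{99}4\phi_1)a_1^2k_F^6/\pi^2$ to $M/M^*$. This is Eq.~(\ref{mass}). The logarithm adds $-\frac95\pi^2a_1^2k_F^6\tilde T^4\ln\tilde T$ to $F/(NE_F)$, and $C_V=-T\partial_T^2F$ gives Eq.~(\ref{CV}).

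\end{document}
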